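\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\CV}{{\rm CV}}
\newcommand{\LOO}{{\rm LOO}}
\newcommand{\Err}{{\rm Err}}

\begin{document}

\title{Optimality of leave-one-out cross-validation in linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Five-fold or ten-fold cross-validation is commonly recommended on the grounds that leave-one-out, though less biased, is more variable.
For least squares regression with normal covariates and errors, we prove that this trade-off does not exist in any dimension or at any sample size for which the variance of leave-one-out is finite.
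Leave-one-out has strictly smaller variance and mean squared error than every other weighted average of hold-out errors, including $K$-fold, repeated $K$-fold and Monte Carlo cross-validation.
We also give a version for fixed designs and non-normal errors under a bound on the leverages, and show by an example that such a condition cannot simply be dropped.
\end{abstract}

\section{Introduction}
Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent observations from the linear regression model with $p \geq 1$ normal covariates:
\begin{align}
y_i = \beta^{\top} x_i + \varepsilon_i, \quad x_i \sim {\rm N}_p(0,\Sigma), \quad \varepsilon_i \sim {\rm N}(0,\sigma^2), \label{model}
\end{align}
where $x_i$ and $\varepsilon_i$ are independent and $\beta \in \mathbb{R}^p$, $\Sigma \succ O$ and $\sigma^2>0$ are unknown.
We write $X=(x_1,\dots,x_n)^{\top}$, $y=(y_1,\dots,y_n)^{\top}$ and $r=n-p$.
The least squares estimate $\hat{\beta}=(X^{\top}X)^{-1}X^{\top}y$ predicts a new observation with mean squared error
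\begin{align*}
\Err = \sigma^2 + (\hat{\beta}-\beta)^{\top} \Sigma (\hat{\beta}-\beta).
\end{align*}

Cross-validation \citep{Allen,Stone,Geisser} estimates $\Err$ by splitting the data.
For a test set $T \subset \{1,\dots,n\}$ with $1 \leq |T| \leq r$, let $\hat{\beta}_{-T}$ be the least squares estimate from the observations outside $T$.
The hold-out error and the leave-one-out estimator are
\begin{align*}
L_T = \frac{1}{|T|} \sum_{i \in T} (y_i - x_i^{\top} \hat{\beta}_{-T})^2, \quad \LOO = \frac{1}{n} \sum_{i=1}^n L_{\{i\}},
\end{align*}
and $K$-fold cross-validation averages $L_T$ over the $K$ parts of a partition of the sample.

The choice of $K$ is an old question.
The bias decreases with $K$, so the issue is the variance.
A widely taught view is that leave-one-out has high variance because its training sets are nearly identical, and that $K=5$ or $10$ is a good compromise \citep[Section~7.10]{Hastie}; see also \cite{Kohavi}.
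The actual behavior depends on the fitting procedure \citep{Arlot10}.
For linear regression, the closest earlier work is \cite{Burman}, whose expansions for fixed $p$ and $n \to \infty$ show that the variance is asymptotically smallest for leave-one-out.
\cite{Zhang} gave simulation evidence pointing the same way.
Central limit theorems for stable procedures \citep{Bayle} do not decide the question, because the leading term of the variance does not depend on $K$.
Non-asymptotic variance formulas have been obtained for least squares density estimation \citep{Celisse,Arlot16}, where the estimator is linear in the empirical distribution.
In regression, each fold involves a different inverse Gram matrix.
To our knowledge, it has remained open whether leave-one-out has the smallest variance at a given $n$ and $p$, even for the model \eqref{model}.

We answer this question affirmatively whenever $r \geq 5$, which is exactly when $\LOO$ has finite variance.
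The comparison class consists of all weighted averages of hold-out errors, with arbitrary and possibly random test sets.
We avoid computing the variance of these competitors, which depends on how their test sets overlap.
Instead, we evaluate the covariance between a single hold-out error and $\LOO$, and prove that it exceeds the variance of $\LOO$ whenever $|T| \geq 2$.
It follows that every other cross-validation rule is inadmissible as an estimator of $\Err$.

Section~\ref{sec:setting} formulates the problem and collects known facts.
Section~\ref{sec:cov} derives the exact covariance, and Section~\ref{sec:main} proves the optimality of leave-one-out.
Section~\ref{sec:fixed} treats fixed designs and non-normal errors.
A numerical illustration is in Section~\ref{sec:num}, and Section~\ref{sec:concl} discusses what remains open.
The Appendix contains the moment and series calculations.

\section{Cross-validation as a loss estimator}\label{sec:setting}

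\subsection{General setting}
A \emph{cross-validation rule} is a statistic
\begin{align*}
\CV = \sum_T w_T L_T, \quad w_T \geq 0, \quad \sum_T w_T = 1,
\end{align*}
where the weights may be random but are independent of the data.
Examples are the hold-out method, $K$-fold cross-validation with equal or unequal folds, its repeated version, Monte Carlo cross-validation and leave-$m$-out.
All expectations include the randomness of the weights, and we put $\Var[\CV]=\infty$ when $\E[\CV^2]=\infty$.

The target $\Err$ is a realized loss and is therefore random.
As in the theory of loss estimation \citep{Johnstone,Fourdrinier}, we evaluate a rule by $\E[(\CV-\Err)^2]$.
One rule dominates another if this quantity is never larger and is smaller for some value of the parameter.

Our comparisons use the following identity, in the spirit of the covariance characterization of minimum variance unbiased estimators \citep{Rao}.

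\begin{lemma}\label{lem_cov}
If $\LOO$ and every $L_T$ with $\E[w_T]>0$ have finite variance, then
\begin{align*}
\Var[\CV]-\Var[\LOO] = \Var[\CV-\LOO] + 2 \sum_T \E[w_T] \left( \Cov[L_T,\LOO]-\Var[\LOO] \right).
\end{align*}
\end{lemma}
\begin{proof}
Expand the variance of $\LOO+(\CV-\LOO)$.
Since the weights are independent of the data, $\Cov[\CV,\LOO]=\sum_T \E[w_T] \Cov[L_T,\LOO]$.
\end{proof}

\subsection{Hold-out errors of least squares}
Let $M=I_n-X(X^{\top}X)^{-1}X^{\top}$ be the residual projection, which has rank $r$.
Subscripts denote submatrices, and $X_{-T}$ is $X$ without the rows in $T$.
The standard case deletion formulas \citep{Cook} are
\begin{align}
y_T - X_T \hat{\beta}_{-T} = M_{TT}^{-1} (M\varepsilon)_T, \quad M_{TT}^{-1} = I_{|T|} + X_T (X_{-T}^{\top} X_{-T})^{-1} X_T^{\top}. \label{deletion}
\end{align}
For $0 \leq m \leq r-2$, put
\begin{align*}
\mu_m = 1+\frac{p}{r-m-1} = \frac{n-m-1}{r-m-1}.
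\end{align*}
The next proposition is essentially known.
The means go back at least to \cite{Breiman}, and part (ii) is a consequence of the conditional independence shown by \cite{Bates}.

\begin{proposition}\label{prop_basic}
Consider the model \eqref{model} with $r \geq 5$, and let $m=|T|$.
\begin{enumerate}
\item[(i)] $\E[\Err]=\sigma^2\mu_0$ and $\Var[\Err]<\infty$. If $m \leq r-2$, then $\E[M_{TT}^{-1}]=\mu_m I_m$ and $\E[L_T]=\sigma^2\mu_m$. Moreover, $\E[L_T^2]<\infty$ if and only if $m \leq r-4$.
\item[(ii)] Every cross-validation rule is independent of $\Err$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{deletion} and the distribution of Hotelling's statistic \citep{Anderson}, each diagonal entry of $M_{TT}^{-1}$ is distributed as $1+\chi^2_p/\chi^2_{r-m+1}$, with independent chi-squared variables.
The off-diagonal entries are symmetric about zero.
Given $X$, the hold-out residuals are distributed as ${\rm N}_m(0,\sigma^2M_{TT}^{-1})$.
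Similarly, $\Err/\sigma^2$ is distributed as $1+\chi^2_p/\chi^2_{r+1}$.
These facts give (i).

Given $X$, the vectors $M\varepsilon$ and $\hat{\beta}-\beta$ are independent, and their distributions depend only on $M$ and $X^{\top}X$, respectively.
The matrices $M$ and $X^{\top}X$ are independent, because the law of $X$ is invariant under left multiplication by orthogonal matrices.
Since every $L_T$ is a function of $(M,M\varepsilon)$, (ii) follows.
\end{proof}

Proposition~\ref{prop_basic} yields the decomposition
\begin{align}
\E[(\CV-\Err)^2] = \Var[\CV] + \Var[\Err] + \sigma^4 \Big( \sum_T \E[w_T] \mu_{|T|} - \mu_0 \Big)^2. \label{mse}
\end{align}
Since $\mu_m$ increases with $m$, leave-one-out minimizes the last term.
It remains to compare the variances.

\section{Covariance with leave-one-out}\label{sec:cov}
By exchangeability,
\begin{align*}
C_m = \sigma^{-4} \Cov[L_T,\LOO]
\end{align*}
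depends on $T$ only through $m=|T|$, and $\Var[\LOO]=\sigma^4C_1$.
For $k \geq 1$, define
\begin{align}
t_k(m) = \prod_{l=1}^{k-1} \frac{m+2l}{n+2l-2}, \quad g_k = \frac{(n+2k)(n+2k-2)(r+2k-4+2pk)}{2(r+2k-2)(r+2k-4)}, \label{tg}
\end{align}
and let $d_k=g_k-2g_{k-1}+g_{k-2}$ for $k \geq 3$.
Also, let
\begin{align}
c &= \mu_1 \left( 1+\frac{2p}{r-4} \right) - \frac{2(g_2-2g_1)}{n}, \nonumber \\
F &= -\mu_1 \left( 1+\frac{p(r-6)}{r-4} \right) + 2g_1 + \frac{2(r+1)(g_2-2g_1)}{n}. \label{F}
\end{align}
Note that $c$, $F$ and $d_k$ do not depend on $m$.

\begin{theorem}\label{th_cov}
Consider the model \eqref{model} with $r \geq 5$.
For $1 \leq m \leq r-4$,
\begin{align}
nC_m = c + \frac{\Phi(m)}{r-m-1}, \quad \Phi(m) = F + 2\sum_{k=3}^{\infty} t_k(m) d_k. \label{Cm}
\end{align}
\end{theorem}
\begin{proof}
We may take $\sigma^2=1$.
Put $x=1/(r-m-1)$, so that $\mu_m=1+px=(n-m-1)x$.
Summing the formulas of Lemma~\ref{lem_mom} over the $m$ indices $j \in T$ and the $n-m$ indices $j \notin T$, we obtain
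\begin{align*}
nC_m =& (m-1)\mu_m\mu_1 + \mu_1 \frac{3(n-4)+p(m-1)x}{r-4} \\
& \quad + (n-m)(n-m-2)x(\mu_1+s_m) - n\mu_m\mu_1,
\end{align*}
where $s_m$ is defined in \eqref{sm}.
We have $(n-m)(n-m-2)x=(n-m-1)\mu_m-x$ and $(m-1)x=(r-2)x-1$.
Thus,
\begin{align}
nC_m = \mu_1 \left( 1+\frac{2p}{r-4} \right) - \mu_1 \left( 1+\frac{p(r-6)}{r-4} \right) x + (n-m)(n-m-2)s_m x. \label{Cm2}
\end{align}
From Lemma~\ref{lem_series},
\begin{align*}
(n-m)(n-m-2)s_m = 2g_1 + \frac{2(m+2)(g_2-2g_1)}{n} + 2\sum_{k=3}^{\infty} t_k(m)d_k.
\end{align*}
Substituting this into \eqref{Cm2} and using $(m+2)x=(r+1)x-1$ gives \eqref{Cm}.
\end{proof}

In particular, the case $m=1$ gives the exact variance of leave-one-out:
\begin{align*}
\Var[\LOO] = \frac{\sigma^4}{n} \left( c+\frac{\Phi(1)}{r-2} \right).
\end{align*}

\section{Optimality of leave-one-out}\label{sec:main}
In \eqref{Cm}, the factor $1/(r-m-1)$ increases with $m$, whereas $\Phi(m)$ may decrease.
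The first effect always outweighs the second.

\begin{theorem}\label{th_gap}
Consider the model \eqref{model}.
For $2 \leq m \leq r-4$,
\begin{align*}
C_m - C_1 \geq \frac{7}{16} \cdot \frac{p(m-1)}{r(r-2)(r-m-1)}.
\end{align*}
\end{theorem}
\begin{proof}
The assumption implies $r \geq 6$.
From Theorem~\ref{th_cov},
\begin{align}
n(r-2)(r-m-1)(C_m-C_1) = (m-1)\Phi(1) + (r-2)(\Phi(m)-\Phi(1)). \label{diff}
\end{align}
By Lemma~\ref{lem_d}, there are numbers $e_k \geq 0$ such that $d_k \geq -e_k$ and
\begin{align*}
\sum_{k=3}^{\infty} e_k \leq N = \frac{2np(p+2)}{r(r+2)}.
\end{align*}
Combining this with Lemma~\ref{lem_t}, we have
\begin{align*}
\Phi(1) \geq F - \frac{30N}{n(n+2)}, \quad \Phi(m)-\Phi(1) \geq -\frac{2(m-1)(m+7)N}{n(n+2)}.
\end{align*}
Hence, the right-hand side of \eqref{diff} is at least $(m-1)(F-G)$, where
\begin{align*}
G = \frac{2N \{ 15+(r-2)(m+7) \}}{n(n+2)}.
\end{align*}
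Since $m+7 \leq r+3$ and $r \geq 6$, the factor in braces is at most $r^2+r+9 \leq \frac{17}{16}r(r+2)$.
Also, $(n+2)^2=(r+p+2)^2 \geq 4r(p+2)$.
Therefore,
\begin{align*}
G \leq \frac{17}{4} \cdot \frac{p(p+2)}{n+2} \leq \frac{17}{16} \cdot \frac{p(n+2)}{r}.
\end{align*}
On the other hand, $F \geq \frac{3}{2}p(n+2)/r$ by Lemma~\ref{lem_F}.
Thus, $F-G \geq \frac{7}{16}pn/r$, and the result follows from \eqref{diff}.
\end{proof}

We now state the main result.

\begin{theorem}\label{th_main}
Consider the model \eqref{model} with $n-p \geq 5$.
Let $\CV$ be any cross-validation rule that is not almost surely equal to $\LOO$.
Then,
\begin{align*}
\Var[\LOO] < \Var[\CV], \quad \E[(\LOO-\Err)^2] < \E[(\CV-\Err)^2]
\end{align*}
for every $\beta$, $\Sigma$ and $\sigma^2$.
In particular, $\CV$ is inadmissible and dominated by $\LOO$.
\end{theorem}
\begin{proof}
Suppose first that $\E[w_T]>0$ for some $T$ with $|T| \geq r-3$.
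Then $\E[\CV^2] \geq \E[w_T^2]\E[L_T^2]=\infty$ by Proposition~\ref{prop_basic}.
Since $\LOO$ and $\Err$ have finite second moments, both inequalities hold.

Otherwise, Lemma~\ref{lem_cov} and Theorem~\ref{th_gap} give
\begin{align}
\Var[\CV]-\Var[\LOO] \geq \Var[\CV-\LOO] + \frac{7p\sigma^4}{8r(r-2)} \sum_T \E[w_T] \frac{|T|-1}{r-|T|-1}. \label{gain}
\end{align}
The last sum is positive unless all the test sets used are singletons.
In that case $\CV-\LOO$ has mean zero and is not almost surely zero, so its variance is positive.
This proves the first inequality, and the second follows from \eqref{mse}.
\end{proof}

For the usual rules, \eqref{gain} and the Cauchy--Schwarz inequality give the following bounds.

\begin{corollary}\label{cor_main}
Consider the model \eqref{model}.
Suppose that all the test sets of $\CV$ have size $m$, where $2 \leq m \leq r-4$, as in $K$-fold cross-validation with $n=Km$ repeated any number of times.
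Then,
\begin{align*}
\Var[\CV] \geq \Var[\LOO] + \frac{7p(m-1)\sigma^4}{8r(r-2)(r-m-1)}, \quad \frac{\Var[\CV]}{\Var[\LOO]} \geq \left( \frac{C_m}{C_1} \right)^2.
\end{align*}
\end{corollary}

Note that the fitted model need not contain all the relevant covariates.
If the response and a larger set of covariates are jointly normal with mean zero, then the regression on any fixed subset of $p$ covariates satisfies \eqref{model}, and Theorem~\ref{th_main} applies to it.

\section{Fixed designs}\label{sec:fixed}

\subsection{Designs with bounded leverages}
Now, let $X$ be an arbitrary fixed $n \times p$ matrix of rank $p$, which may contain an intercept column.
Suppose that $y=X\beta+\varepsilon$, where the errors are independent and satisfy
\begin{align}
\E[\varepsilon_i]=0, \quad \E[\varepsilon_i^2]=\sigma^2, \quad \E[\varepsilon_i^4]=\kappa\sigma^4, \quad 3 \leq \kappa<\infty. \label{errors}
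\end{align}
Let $h=\max_i(1-M_{ii})$ be the largest leverage.
We say that a rule is \emph{randomly split} if $\E[w_T]$ depends only on $|T|$, and $X_{-T}$ has rank $p$ whenever $\E[w_T]>0$.
Leave-$m$-out and $K$-fold cross-validation with a uniformly random partition are of this type, provided that the rank condition holds.

\begin{theorem}\label{th_fixed}
Assume \eqref{errors} and $h<1$.
Let $\CV$ be a randomly split rule whose test sets have at least $m$ elements.
If
\begin{align}
\frac{m-1}{n-1} \geq \left( \frac{1-(1-h)^2}{1+(1-h)^2} \right)^2, \label{lev}
\end{align}
then $\Var[\LOO] \leq \Var[\CV]$.
Moreover, the mean squared error of $\LOO$ is no larger than that of $\CV$ for estimating $\sigma^2(1+p/n)$, the expected prediction error at the design points.
\end{theorem}
\begin{proof}
Take $\sigma^2=1$ and put $\lambda=(1-h)^{-2}$.
For $i \in T$, write $x_i^{\top}\hat{\beta}_{-T}=u_{i,T}^{\top}y$.
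The vector $u_{i,T}$ is the shortest solution of $X^{\top}u=x_i$ that vanishes on $T$.
The hold-out residual is $a_{i,T}^{\top}\varepsilon$, where $a_{i,T}$ is the $i$-th coordinate vector minus $u_{i,T}$.
In particular, $Ma_{i,T}=a_{i,T}$.

From \eqref{deletion}, $\LOO=n^{-1}\varepsilon^{\top}MD^2M\varepsilon$ with $D={\rm diag}(1/M_{kk})$.
For symmetric matrices $A$ and $B$,
\begin{align*}
\Cov[\varepsilon^{\top}A\varepsilon,\varepsilon^{\top}B\varepsilon] = 2\tr(AB)+(\kappa-3)\sum_k A_{kk}B_{kk}.
\end{align*}
Hence,
\begin{align}
n\Cov[(a_{i,T}^{\top}\varepsilon)^2,\LOO] = a_{i,T}^{\top}\Omega a_{i,T} = \Omega_{ii} + u_{i,T}^{\top}\Omega u_{i,T}, \label{omega}
\end{align}
where $\Omega$ is diagonal with $\Omega_{kk}=2D_{kk}^2+(\kappa-3)(MD^2M)_{kk}$.
We have $1 \leq D_{kk}^2 \leq \lambda$ and $\sum_{l \neq k}M_{kl}^2=M_{kk}(1-M_{kk}) \leq h$, so
\begin{align*}
1 \leq (MD^2M)_{kk} = 1+\sum_{l \neq k} D_{ll}^2M_{kl}^2 \leq 1+\lambda h \leq \lambda.
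\end{align*}
Thus, all the diagonal entries of $\Omega$ lie between $\kappa-1$ and $\lambda(\kappa-1)$.

Fix $i$ and a test size $l \geq m$ used by the rule.
Let $\E_T$ denote the average over the sets $T \ni i$ of size $l$, and put $u=u_{i,\{i\}}$ and $\bar{u}=\E_T[u_{i,T}]$.
For $k \neq i$, the $k$-th coordinate of $u_{i,T}$ vanishes unless $k \notin T$, which has probability $(n-l)/(n-1)$.
The Cauchy--Schwarz inequality applied to each coordinate therefore gives
\begin{align}
\E_T[u_{i,T}^{\top}\Omega u_{i,T}] \geq \frac{n-1}{n-l} \bar{u}^{\top}\Omega\bar{u}. \label{cs}
\end{align}
The vector $\bar{u}$ solves $X^{\top}\bar{u}=x_i$ and vanishes at $i$.
Since $u$ is the shortest such vector, $\bar{u}^{\top}u=\|u\|^2$.
If $u \neq 0$, the Cauchy--Schwarz and Kantorovich inequalities give
\begin{align}
\bar{u}^{\top}\Omega\bar{u} \geq \frac{\|u\|^4}{u^{\top}\Omega^{-1}u} \geq \frac{4\lambda}{(1+\lambda)^2} u^{\top}\Omega u, \label{kant}
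\end{align}
which is the classical efficiency bound for least squares under heteroscedasticity \citep{Watson}.
The resulting bound is trivial if $u=0$.

Condition \eqref{lev} is equivalent to $(n-m)/(n-1) \leq 4\lambda/(1+\lambda)^2$.
Thus, \eqref{cs} and \eqref{kant} imply $\E_T[u_{i,T}^{\top}\Omega u_{i,T}] \geq u^{\top}\Omega u$.
Averaging \eqref{omega} over $i$, we find that the average of $\Cov[L_T,\LOO]$ over $|T|=l$ is at least $\Var[\LOO]$.
Lemma~\ref{lem_cov} now gives $\Var[\LOO] \leq \Var[\CV]$.

Finally, $\|u_{i,T}\| \geq \|u_{i,\{i\}}\|$ and $\sum_i M_{ii}=r$ imply
\begin{align*}
\E[\CV] \geq \E[\LOO] = \frac{1}{n}\sum_{i=1}^n \frac{1}{M_{ii}} \geq \frac{n}{r} \geq 1+\frac{p}{n}.
\end{align*}
Hence, $\LOO$ also has the smaller squared bias.
\end{proof}

For $h=1/4$, the right-hand side of \eqref{lev} is $49/625$, which is less than $4/49$.
This gives the following simple criterion.

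\begin{corollary}
Assume \eqref{errors} and $h \leq 1/4$.
Then, randomly split $K$-fold cross-validation with $K \leq 10$ equal folds of at least five observations has variance at least $\Var[\LOO]$, however many times it is repeated.
\end{corollary}

\subsection{A design with high leverages}
The conclusion of Theorem~\ref{th_fixed} does not hold for all designs and all $m$.

\begin{proposition}\label{prop_ex}
There is a design with $n=18$ and $p=2$ for which, under normal errors, leave-two-out has smaller variance than leave-one-out.
\end{proposition}
\begin{proof}
Take $v_1,v_2 \in \{-1/4,1/4\}^{16}$ with $v_1^{\top}v_2=1/2$.
For $\eta>0$, let the columns of $X$ be $(1,0,-\eta v_1^{\top})^{\top}$ and $(0,1,-\eta v_2^{\top})^{\top}$.
The residual space consists of the vectors $(\eta v_1^{\top}b,\eta v_2^{\top}b,b^{\top})^{\top}$ with $b \in \mathbb{R}^{16}$.
The vector $a_{i,T}$ is the shortest element of this space that equals one at $i$ and zero on $T \setminus \{i\}$.
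Leave-one-out and leave-two-out are $\varepsilon^{\top}A_1\varepsilon$ and $\varepsilon^{\top}A_2\varepsilon$, where
\begin{align*}
A_1=\frac{1}{18}\sum_i a_{i,\{i\}}a_{i,\{i\}}^{\top}, \quad A_2=\frac{1}{18 \cdot 17}\sum_i\sum_{j \neq i} a_{i,\{i,j\}}a_{i,\{i,j\}}^{\top}.
\end{align*}

As $\eta \to 0$, the vectors $\eta a_{i,T}$ tend to zero for $i \geq 3$.
For $i \leq 2$, their limits are supported on the last 16 coordinates.
The limit is $v_i$ for $T=\{i\}$, and it is $v_i$ with the coordinate of $j$ set to zero and multiplied by $16/15$ for $T=\{i,j\}$ with $j \geq 3$.
For $T=\{1,2\}$, the two limits form the basis dual to $v_1,v_2$ in their span.
Therefore, with $V=v_1v_1^{\top}+v_2v_2^{\top}$ and its Moore--Penrose inverse $V^{+}$,
\begin{align*}
18\eta^2A_1 \to V, \quad 18\eta^2A_2 \to \frac{1}{17} \left( 16V+\frac{16}{225}(2I_{16}-V)+V^{+} \right)
\end{align*}
on these coordinates.
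The nonzero eigenvalues of $V$ are $3/2$ and $1/2$, so the first limit has squared Frobenius norm $5/2$.
The eigenvalues of the second limit are less than $1.454$, $0.595$ and $0.009$, the last with multiplicity 14.
Its squared Frobenius norm is thus less than $2.47$.
Since $\Var[\varepsilon^{\top}A\varepsilon]=2\sigma^4\tr(A^2)$, the claim holds for small $\eta$.
\end{proof}

\section{Numerical results}\label{sec:num}
Table~\ref{tab} evaluates the series \eqref{Cm} for $n=50$, $p=20$ and $\sigma^2=1$.
The last row is the lower bound on the variance ratio from Corollary~\ref{cor_main}, which holds for any number of repetitions.
Compared with leave-one-out, ten-fold and five-fold cross-validation have at least $13\%$ and $39\%$ more variance, and their biases are about 6 and 15 times as large.

\begin{table}[htbp]
\centering
\caption{$K$-fold cross-validation under the model \eqref{model} with $n=50$, $p=20$ and $\sigma^2=1$.}
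\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K$ & 50 & 25 & 10 & 5 & 2 \\ \hline
fold size $m$ & 1 & 2 & 5 & 10 & 25 \\ \hline
bias $\mu_m-\mu_0$ & 0.025 & 0.051 & 0.144 & 0.363 & 4.310 \\ \hline
$C_m$ & 0.209 & 0.212 & 0.223 & 0.247 & 0.675 \\ \hline
$(C_m/C_1)^2$, rounded down & 1 & 1.02 & 1.13 & 1.39 & 10.3 \\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}
For least squares with normal covariates and errors, leave-one-out is the unique cross-validation rule with the smallest variance and the smallest mean squared error, for all $n$ and $p$ with $n-p \geq 5$.
It can be computed from one fit by \eqref{deletion}, so larger folds bring no computational saving in this problem either.

The optimality holds within the class of cross-validation rules.
For example, under \eqref{model}, the rescaled residual sum of squares $\mu_1\|My\|^2/r$ is the conditional expectation of $\LOO$ given $\|My\|^2$, and hence improves on it.
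Our results also concern estimation of the prediction error and not model selection, for which larger test sets can be necessary for consistency \citep{Shao}.

Several questions remain.
We have compared every rule with leave-one-out, but we have not proved that the variance is monotone in $K$ over the intermediate values.
The model \eqref{model} has no intercept, and an intercept is covered only conditionally on $X$ by Theorem~\ref{th_fixed}.
It would also be useful to find the weakest leverage condition in that theorem, and to treat bias-corrected cross-validation \citep{Burman} and ridge regression.

\appendix

\section{Moment formulas}
Under \eqref{model}, $M$ is uniformly distributed over the orthogonal projections of rank $r$ in $\mathbb{R}^n$.

\begin{lemma}\label{lem_proj}
Fix $j$ and a set $J \not\ni j$ of size $l$ with $1 \leq l \leq r-2$.
Let $a=M_{jj}$.
Then,
\begin{align*}
M_{JJ} = B^{1/2}(I_l-a\omega\omega^{\top})B^{1/2}, \quad M_{Jj} = \sqrt{a(1-a)}\,B^{1/2}\omega,
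\end{align*}
where $a$, $B \in \mathbb{R}^{l \times l}$ and $\omega \in \mathbb{R}^l$ are independent and
\begin{align*}
a \sim {\rm Beta}\left(\frac{r}{2},\frac{p}{2}\right), \quad \|\omega\|^2 \sim {\rm Beta}\left(\frac{l}{2},\frac{r-l}{2}\right), \quad \E[B^{-1}]=\frac{n-l-2}{r-l-1}I_l.
\end{align*}
\end{lemma}
\begin{proof}
The distribution of $a$ is standard.
Let $f$ be the $j$-th coordinate vector.
Since $\|Mf\|^2=a$, we can write $Mf=af+\sqrt{a(1-a)}\,v$ with a unit vector $v \perp f$.
The unit vector $u=\sqrt{a}f+\sqrt{1-a}\,v$ lies in the range of $M$.
Thus, $M'=M-uu^{\top}$ is a projection of rank $r-1$, and it annihilates both $f$ and $v$.
Consequently, $\widetilde{M}=M'+vv^{\top}$ is a projection of rank $r$ on $f^{\perp} \cong \mathbb{R}^{n-1}$ whose range contains $v$.
On the coordinates other than $j$, we have $M=\widetilde{M}-avv^{\top}$.

The orthogonal group of $f^{\perp}$ preserves $a$ and the law of $M$, and it acts transitively on the pairs $(\widetilde{M},v)$.
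Hence, this pair is independent of $a$.
It has the same law as $(UU^{\top},U_{\cdot 1})$, where $U$ is a uniformly distributed $(n-1) \times r$ matrix with orthonormal columns.
Put $B=U_JU_J^{\top}$.
By the right orthogonal invariance of $U$, we have $U_J=B^{1/2}Q$, where $Q$ is a uniformly distributed $l \times r$ matrix with orthonormal rows, independent of $B$.
Its first column $\omega$ is distributed as $l$ coordinates of a uniform unit vector in $\mathbb{R}^r$.
This gives the representation and the law of $\|\omega\|^2$.

The formula for $\E[B^{-1}]$ is the calculation in Proposition~\ref{prop_basic}(i) with $(n,p)$ replaced by $(n-1,p-1)$.
For $p=1$, it holds trivially because $B=I_l$.
\end{proof}

For independent $a \sim {\rm Beta}(r/2,p/2)$ and $\tau \sim {\rm Beta}(m/2,(r-m)/2)$, define
\begin{align}
s_m = \frac{1}{m}\E\left[ \frac{\tau}{1-a\tau}+\frac{2(1-a)\tau}{a(1-a\tau)^2} \right]. \label{sm}
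\end{align}

\begin{lemma}\label{lem_mom}
Let $\sigma^2=1$ and $1 \leq m=|T| \leq r-4$.
If $j \in T$, then
\begin{align}
m\E[L_TL_{\{j\}}] = (m-1)\mu_m\mu_1+\frac{\mu_1}{r-4}\left( 3(n-4)+\frac{p(m-1)}{r-m-1} \right). \label{in}
\end{align}
If $j \notin T$, then
\begin{align}
\E[L_TL_{\{j\}}] = \frac{n-m-2}{r-m-1}(\mu_1+s_m). \label{out}
\end{align}
\end{lemma}
\begin{proof}
Let $a=M_{jj}$.
By \eqref{deletion}, given $X$, the hold-out residuals for $T$ and $\{j\}$ are jointly normal with covariance matrices $M_{TT}^{-1}$ and $1/a$ and cross-covariance $M_{TT}^{-1}M_{Tj}/a$.
Thus,
\begin{align}
m\E[L_TL_{\{j\}} \mid X] = \frac{\tr(M_{TT}^{-1})}{a}+\frac{2\|M_{TT}^{-1}M_{Tj}\|^2}{a^2}. \label{wick}
\end{align}
We use the beta moments
\begin{align*}
\E[a^{-1}]=\mu_1, \quad \E[a^{-2}]=\frac{\mu_1(n-4)}{r-4}, \quad \E[(1-a)a^{-2}]=\frac{\mu_1p}{r-4}.
\end{align*}

First, suppose that $j \in T$.
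Then $M_{TT}^{-1}M_{Tj}$ is a coordinate vector, so the last term of \eqref{wick} is $2/a^2$.
This gives \eqref{in} for $m=1$.
For $m \geq 2$, apply Lemma~\ref{lem_proj} with $J=T \setminus \{j\}$.
The Schur complement
\begin{align*}
S=M_{JJ}-a^{-1}M_{Jj}M_{jJ}=B^{1/2}(I_{m-1}-\omega\omega^{\top})B^{1/2}
\end{align*}
is independent of $a$.
Since $S^{-1}$ is a diagonal block of $M_{TT}^{-1}$, we have $\E[\tr(S^{-1})]=(m-1)\mu_m$.
Block inversion gives
\begin{align*}
\tr(M_{TT}^{-1}) = \tr(S^{-1})+\frac{1}{a}+\frac{1-a}{a} \cdot \frac{\|\omega\|^2}{1-\|\omega\|^2},
\end{align*}
and $\E[\|\omega\|^2/(1-\|\omega\|^2)]=(m-1)/(r-m-1)$.
Taking the expectation of \eqref{wick} yields \eqref{in}.

Next, suppose that $j \notin T$.
Apply Lemma~\ref{lem_proj} with $J=T$, and put $\tau=\|\omega\|^2$.
By the Sherman--Morrison formula,
\begin{align*}
\tr(M_{TT}^{-1}) = \tr(B^{-1})+\frac{a\,\omega^{\top}B^{-1}\omega}{1-a\tau}, \quad \|M_{TT}^{-1}M_{Tj}\|^2 = \frac{a(1-a)\,\omega^{\top}B^{-1}\omega}{(1-a\tau)^2}.
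\end{align*}
We substitute these into \eqref{wick} and average first over $B$, and then over $(a,\tau)$, to obtain \eqref{out}.
\end{proof}

\section{Series formulas}
Throughout this section, $t_k(m)$, $g_k$, $d_k$ and $F$ are as defined in Section~\ref{sec:cov}.

\begin{lemma}\label{lem_series}
If $1 \leq m \leq r-4$, then
\begin{align*}
(n-m)(n-m-2)s_m = 2g_1+\frac{2(m+2)(g_2-2g_1)}{n}+2\sum_{k=3}^{\infty}t_k(m)d_k.
\end{align*}
\end{lemma}
\begin{proof}
Write $t_k=t_k(m)$, and let $(z)_k$ denote the rising factorial.
The integrand in \eqref{sm} equals
\begin{align*}
\sum_{k=1}^{\infty} \tau^k \{ a^{k-1}+2k(1-a)a^{k-2} \},
\end{align*}
whose terms are nonnegative.
We have
\begin{align*}
\E[\tau^k]=\frac{(m/2)_k}{(r/2)_k}, \quad \E[a^{k-1}+2k(1-a)a^{k-2}] = \frac{(r/2)_{k-1}}{(n/2)_{k-1}} \left( 1+\frac{2pk}{r+2k-4} \right).
\end{align*}
Since $t_k=(m/2+1)_{k-1}/(n/2)_{k-1}$, it follows that
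\begin{align*}
s_m = \sum_{k=1}^{\infty} \frac{2t_kg_k}{(n+2k)(n+2k-2)}.
\end{align*}
From \eqref{tg},
\begin{align}
t_k-t_{k+1} = \frac{(n-m-2)t_k}{n+2k-2}, \quad t_k-2t_{k+1}+t_{k+2} = \frac{(n-m)(n-m-2)t_k}{(n+2k)(n+2k-2)}. \label{tdiff}
\end{align}
Therefore,
\begin{align*}
(n-m)(n-m-2)s_m = 2\sum_{k=1}^{\infty} g_k(t_k-2t_{k+1}+t_{k+2}).
\end{align*}
Now collect the coefficient of each $t_k$, using $t_1=1$ and $t_2=(m+2)/n$.
The boundary terms vanish at infinity, because $g_k=O(k)$, $t_k=O(k^{-(n-m-2)/2})$ and $n-m-2 \geq 3$.
\end{proof}

\begin{lemma}\label{lem_t}
If $2 \leq m \leq r-4$ and $k \geq 3$, then
\begin{align*}
0 < t_k(1) \leq \frac{15}{n(n+2)}, \quad 0 \leq t_k(m)-t_k(1) \leq \frac{(m-1)(m+7)}{n(n+2)}.
\end{align*}
\end{lemma}
\begin{proof}
The lower bounds are clear, and the upper bounds are equalities for $k=3$.
By \eqref{tdiff}, $t_k(1)$ decreases with $k$.
Also by \eqref{tdiff}, $t_k(m)-t_k(1)$ does not increase from $k$ to $k+1$ if $(n-m-2)t_k(m) \geq (n-3)t_k(1)$.
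This holds for $k \geq 2$, since $n-m-2 \geq 3$ and
\begin{align*}
\frac{t_k(m)}{t_k(1)} \geq \frac{m+2}{3} = 1+\frac{m-1}{3} \geq 1+\frac{m-1}{n-m-2} = \frac{n-3}{n-m-2}.
\end{align*}
\end{proof}

\begin{lemma}\label{lem_d}
If $r \geq 6$, then there are $e_k \geq 0$ such that $d_k \geq -e_k$ for $k \geq 3$ and
\begin{align*}
\sum_{k=3}^{\infty}e_k \leq \frac{2np(p+2)}{r(r+2)}.
\end{align*}
\end{lemma}
\begin{proof}
With $z=r+2k-2$,
\begin{align*}
g_k = \frac{(z+p+2)(z+p)\{(1+p)z-2-p(r-2)\}}{2z(z-2)}.
\end{align*}
The residues at $z=0$ and $z=2$ are $p(p+2)\{2+p(r-2)\}/4$ and $-p(p+2)(p+4)(r-4)/4$, respectively.
Hence,
\begin{align*}
g_k = \ell_k+\frac{p(p+2)(p-1)}{2z}-b_k, \quad b_k = \frac{p(p+2)}{2}\left( \frac{2r-10}{z}+\frac{(p+4)(r-4)}{z(z-2)} \right),
\end{align*}
where $\ell_k$ is affine in $k$.
Both $g_k+b_k$ and $b_k$ are convex in $k$, and $b_k \to 0$.
Thus, $e_k=b_k-2b_{k-1}+b_{k-2}$ satisfies $e_k \geq 0$ and $d_k \geq -e_k$.
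Finally,
\begin{align*}
\sum_{k=3}^{\infty}e_k = b_1-b_2 = \frac{p(p+2)}{r(r+2)}\left( 2r-10+\frac{2(p+4)(r-4)}{r-2} \right) \leq \frac{2(n-1)p(p+2)}{r(r+2)}.
\end{align*}
\end{proof}

\begin{lemma}\label{lem_F}
If $r \geq 6$, then $F \geq 3p(n+2)/(2r)$.
\end{lemma}
\begin{proof}
From \eqref{tg} and $n=r+p$,
\begin{align*}
2g_1+\frac{2(r+1)(g_2-2g_1)}{n} &= \frac{n+2}{r}\left( \frac{(r-2+2p)(p-r-2)}{r-2}+\frac{(r+1)(n+4)(r+4p)}{n(r+2)} \right) \\
&= \frac{n+2}{r+2}+\frac{p(n+2)}{r}H,
\end{align*}
where
\begin{align*}
H = 3+\frac{2(p-4)}{r-2}+\frac{12(r+1)}{(r+p)(r+2)}-\frac{4}{r+2}.
\end{align*}
Substituting this into \eqref{F} and using $r(r-6) \leq (r-2)(r-4)$ and $r \leq r^2-4$, we obtain
\begin{align*}
\frac{F}{p} &= \frac{n+2}{r}H-\frac{4}{r^2-4}-\frac{(n-2)(r-6)}{(r-2)(r-4)} \\
&\geq \frac{n+2}{r}H-\frac{4}{r}-\frac{n-2}{r} = \frac{n+2}{r}(H-1).
\end{align*}
For fixed $r$, the function $H$ increases in $p \geq 1$, because
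\begin{align*}
\frac{\partial H}{\partial p} \geq \frac{2}{r-2}-\frac{12}{(r+1)(r+2)} = \frac{2(r^2-3r+14)}{(r-2)(r+1)(r+2)}>0.
\end{align*}
At $p=1$,
\begin{align*}
H-1 = 2-\frac{6}{r-2}+\frac{8}{r+2} = \frac{3}{2}+\frac{(r-6)(r+10)}{2(r^2-4)} \geq \frac{3}{2}.
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem[Allen(1974)]{Allen}
Allen, D. M. (1974). The relationship between variable selection and data augmentation and a method for prediction. \emph{Technometrics} \textbf{16}, 125--127.

\bibitem[Anderson(2003)]{Anderson}
Anderson, T. W. (2003). \emph{An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley.

\bibitem[Arlot and Celisse(2010)]{Arlot10}
Arlot, S. and Celisse, A. (2010). A survey of cross-validation procedures for model selection. \emph{Statistics Surveys} \textbf{4}, 40--79.

\bibitem[Arlot and Lerasle(2016)]{Arlot16}
Arlot, S. and Lerasle, M. (2016). Choice of $V$ for $V$-fold cross-validation in least-squares density estimation. \emph{Journal of Machine Learning Research} \textbf{17}(208), 1--50.

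\bibitem[Bates et al.(2024)]{Bates}
Bates, S., Hastie, T. and Tibshirani, R. (2024). Cross-validation: what does it estimate and how well does it do it? \emph{Journal of the American Statistical Association} \textbf{119}, 1434--1445.

\bibitem[Bayle et al.(2020)]{Bayle}
Bayle, P., Bayle, A., Janson, L. and Mackey, L. (2020). Cross-validation confidence intervals for test error. \emph{Advances in Neural Information Processing Systems} \textbf{33}.

\bibitem[Breiman and Freedman(1983)]{Breiman}
Breiman, L. and Freedman, D. (1983). How many variables should be entered in a regression equation? \emph{Journal of the American Statistical Association} \textbf{78}, 131--136.

\bibitem[Burman(1989)]{Burman}
Burman, P. (1989). A comparative study of ordinary cross-validation, $v$-fold cross-validation and the repeated learning-testing methods. \emph{Biometrika} \textbf{76}, 503--514.

\bibitem[Celisse(2014)]{Celisse}
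Celisse, A. (2014). Optimal cross-validation in density estimation with the $L^2$-loss. \emph{Annals of Statistics} \textbf{42}, 1879--1910.

\bibitem[Cook and Weisberg(1982)]{Cook}
Cook, R. D. and Weisberg, S. (1982). \emph{Residuals and Influence in Regression}. Chapman and Hall.

\bibitem[Fourdrinier and Wells(2012)]{Fourdrinier}
Fourdrinier, D. and Wells, M. T. (2012). On improved loss estimation for shrinkage estimators. \emph{Statistical Science} \textbf{27}, 61--81.

\bibitem[Geisser(1975)]{Geisser}
Geisser, S. (1975). The predictive sample reuse method with applications. \emph{Journal of the American Statistical Association} \textbf{70}, 320--328.

\bibitem[Hastie et al.(2009)]{Hastie}
Hastie, T., Tibshirani, R. and Friedman, J. (2009). \emph{The Elements of Statistical Learning}, 2nd ed. Springer.

\bibitem[Johnstone(1988)]{Johnstone}
Johnstone, I. (1988). On inadmissibility of some unbiased estimates of loss. In \emph{Statistical Decision Theory and Related Topics IV}, Vol.~1, 361--379. Springer.

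\bibitem[Kohavi(1995)]{Kohavi}
Kohavi, R. (1995). A study of cross-validation and bootstrap for accuracy estimation and model selection. \emph{Proceedings of the 14th International Joint Conference on Artificial Intelligence}, 1137--1143.

\bibitem[Rao(1973)]{Rao}
Rao, C. R. (1973). \emph{Linear Statistical Inference and Its Applications}, 2nd ed. Wiley.

\bibitem[Shao(1993)]{Shao}
Shao, J. (1993). Linear model selection by cross-validation. \emph{Journal of the American Statistical Association} \textbf{88}, 486--494.

\bibitem[Stone(1974)]{Stone}
Stone, M. (1974). Cross-validatory choice and assessment of statistical predictions. \emph{Journal of the Royal Statistical Society B} \textbf{36}, 111--147.

\bibitem[Watson(1955)]{Watson}
Watson, G. S. (1955). Serial correlation in regression analysis. I. \emph{Biometrika} \textbf{42}, 327--341.

\bibitem[Zhang and Yang(2015)]{Zhang}
Zhang, Y. and Yang, Y. (2015). Cross-validation for selecting a model selection procedure. \emph{Journal of Econometrics} \textbf{187}, 95--112.

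\end{thebibliography}

\end{document}
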